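# Exact quantum speed limit of an open system coupled to a bosonic environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shortest time in which an open quantum system loses a prescribed amount of coherence to a bosonic environment containing at most $n$ quanta. When the coupling commutes with the system Hamiltonian, we obtain this time exactly for every coupling strength, spectral density and $n\ge1$. It is fixed by the tangent and secant of the truncated annihilation operator, and it does not saturate as $n$ grows. We then show that no driving of the system and no choice of environment frequencies can beat the static commuting model. This holds for every $n\ge 1$ at small losses of coherence, and up to the complete decoherence of a doublet for large $n$. It fails for the vacuum.

Keywords: open quantum systems, quantum speed limit, decoherence

PACS numbers: 03.65.-w, 03.65.Yz, 03.67.-a

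## 1 Introduction

Lower bounds on the duration of a quantum evolution go back to Mandelstam and Tamm [1]. They were completed by Margolus and Levitin [2] and adapted to driven systems by Pfeifer [3]. These results concern closed systems.

Versions for open systems followed [4–6] and were later made attainable on suitable trajectories [7]. Richert and Khalil [8] evaluated the bound of Deffner and Lutz [6] numerically for a spin whose coupling to an oscillator commutes with its own Hamiltonian. They asked how it depends on the coupling strength and on the maximal number of quanta in the environment, and reported a saturation in this number.

Other bounds require no knowledge of the trajectory. They cover bounded couplings [9], controlled dissipative systems [10], and linear couplings to a field, for which the speed grows at most as the square root of the energy [11]. Becker, Datta, Lami and Rouzé [12] gave upper and lower estimates, which do not coincide, for the distinguishability produced by a displacement at fixed mean photon number. Number states and cat states were treated in [13]. For undriven dephasing, the decoherence exponent at fixed force variance is known to be largest for a static environment [14].

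Here we replace the lower estimate of [8] by the minimal time itself, and we extend the result to arbitrarily driven systems. Since this time is reached, no bound based on the same data can be larger. Section 2 establishes a general inequality. Section 3 contains the model and the main results, and section 4 works out their consequences. We comment on them in section 5. The longer proofs are in the Appendices.

## 2 The time-fidelity relation

A finite-dimensional system $S$, which may include ancillas, starts in a pure state $\psi$ uncorrelated with its environment. We set $\hbar=1$ and measure the coherence of $S$ by

$$\Lambda(t)=\max_{\|\zeta\|=1}\langle\zeta,\rho_S(t)\zeta\rangle . \tag{1}$$

The Bures angle between $\rho_S(t)$ and the nearest pure state is $\arccos\sqrt\Lambda$. It measures the part of the motion that no unitary evolution can produce. We write $\Lambda=(1+c)/2$. For a two-level system $c$ is the length of the Bloch vector, and $c=0$ means complete decoherence. The Bures angle from the initial state, used in [8], is treated in section 4.1.

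Let the coupling in the interaction picture be $\frac L2\tilde A_s\otimes Q_s$, with $\|\tilde A_s\|\le1$, and let $W$ be the evolution it generates up to time $t$. The fidelity $F(t)$ between $\psi$ and the reduced state in this picture satisfies $F\le\Lambda$. It is linear in the state of the environment, so we may take an initial vector $\Psi=\psi\otimes\varphi$. With $R=2|\psi\rangle\langle\psi|-1$,

$$2F-1=\langle\Psi,U\Psi\rangle,\qquad U=W^\dagger RWR. \tag{2}$$

After a rescaling of time, $U$ is itself an evolution over an interval of length $\lambda=Lt$. Its generator is $H_s=A_s\otimes Q'_s$, where $A_s$ is Hermitian, $\|A_s\|\le1$, and $Q'$ runs through $Q$ forwards and then backwards.

The vector $U_s^\dagger\Psi$ moves on the unit sphere at speed $\|H_s\Psi\|$. This gives the bound of Mandelstam–Tamm type [3]

$$\mathrm{Re}\langle\Psi,U\Psi\rangle\ge\cos\int_0^\lambda\|H_s\Psi\|\,ds, \tag{3}$$

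valid while the integral is at most $\pi$. Our tool for going beyond it is the following inequality, proved in Appendix A. A bar denotes the average over $s\in[0,\lambda]$.

**Lemma 1.** *Let $B_s$ be Hermitian with $\|B_s\|\le1$, and let $V_x$ be the evolution generated by $xB_s$ on $[0,\lambda]$. Put $\xi=\overline{B_s\psi}$ and $D=1-\|\xi\|^2\ge0$. For every real $x$,*

$$\mathrm{Re}\langle\psi,V_x\psi\rangle\ge\cos\lambda x+\frac D4\,\lambda^2x^2\Big(1-\frac{\lambda^2x^2}6\Big). \tag{4}$$

Hörmander's inequality [15] bounds the left side by $\cos\lambda x$ for $|\lambda x|\le\pi$. Eq. (4) holds on the whole line, so it can be averaged over the spectrum of an unbounded operator.

**Theorem 1.** *Let $H=H_S(t)+H_E+A\otimes Q$, where $H_S(t)$ is arbitrary, $Q$ commutes with $H_E$, and $L$ is the width of the spectrum of $A$. In any state of the environment with finite $\langle Q^4\rangle$,*

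$$F(t)\ge\tfrac12\big(1+\langle\cos LtQ\rangle\big)\quad\text{if}\quad L^2t^2\langle Q^4\rangle\le6\langle Q^2\rangle. \tag{5}$$

*Equality holds when $H_S=0$ and $\psi$ is an equal superposition of eigenvectors for the two extreme eigenvalues of $A$.*

*Proof.* Let $a_0$ be the midpoint of the spectrum of $A$, and move $a_0Q$ into $H_E$. Then $Q_s=Q$ in (2). Average (4) over the spectral distribution of $Q$. The last term is non-negative under the stated condition. The case of equality is a direct computation. ∎

## 3 Application of the inequality

### 3.1 Model

We consider

$$H=H_S(t)+\sum_k\beta_kb_k^\dagger b_k+\eta\,A\otimes X(g),\qquad X(g)=b^\dagger(g)+b(g), \tag{6}$$

with $b^\dagger(g)=\sum_kg_kb_k^\dagger$, $\|g\|=1$ and $\eta>0$. The modes may form a continuum, and $H_S(t)$ is piecewise continuous. The model of [8] has one mode, $H_S=\omega J_z$ and $A=J^2$.

The environment starts in any state with at most $n$ quanta in total. The subsequent dynamics is not truncated. For $0\le c<1$ we define the minimal time $T_n(c)$ as the infimum, over all admissible initial states, of the times at which $\Lambda\le(1+c)/2$.

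Free evolution turns $g$ into $g_t=(e^{i\beta_kt}g_k)$. Moving $\eta a_0X(g)$ into the environment Hamiltonian only adds a real function of time to $X(g_t)$, and the resulting term can be absorbed in $H_S(t)$. Hence (2) applies with $\lambda=L\eta t$ and a generator $A_s\otimes X(g_s)$, where after relabelling $\|g_s\|=1$ and $g_{\lambda-s}=g_s$.

For a single mode let $X=b+b^\dagger$, let $P_n$ project on $|0\rangle,\dots,|n\rangle$, and put $b_n=P_nbP_n$. We need two quantities:

- $f_n(\lambda)$, the lowest eigenvalue of $P_n\cos(\lambda X)P_n$ on these $n+1$ levels;
- $\sigma_n$, the largest zero of the Hermite polynomial $He_{n+2}$, which is the norm of $P_{n+1}XP_{n+1}$ [16].

One has $\sigma_0=1$, $\sigma_1=\sqrt3$, $\sigma_n<\sigma_{n+1}$ and $\sigma_n\sim2\sqrt n$ [17]. If a normalized $\varphi$ has at most $n$ quanta, so does its restriction to any normalized mode $e$. Moreover $X(e)\varphi$ has at most $n+1$ quanta. Therefore

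$$\langle\cos\lambda X(e)\rangle\ge f_n(\lambda),\qquad\|X(e)\varphi\|\le\sigma_n,\qquad\langle X(e)^4\rangle\le\sigma_{n+1}^2\langle X(e)^2\rangle. \tag{7}$$

### 3.2 The minimal time in the framework of the model

For $z=\lambda b_n+\gamma/2$ with $|\gamma|<\pi$, define the $(n+1)\times(n+1)$ matrix

$$K_n(\lambda,\gamma)=(\tan z)^\dagger\tan z+c\,e^{\lambda^2/2}(\sec z)^\dagger\sec z. \tag{8}$$

Since $b_n$ is nilpotent, $\tan z$ and $\sec z$ are polynomials in $b_n$.

**Theorem 2.** *Let $n\ge1$ and $0\le c<1$. The equation $\|K_n(\lambda,0)\|=1$ has exactly one positive root $\lambda_n(c)$. One has $f_n(\lambda)>c$ for $0\le\lambda<\lambda_n(c)$, with equality at the root. The root decreases strictly with $n$ and obeys $\lambda_n(c)\,\sigma_{n+1}\le\sqrt6$. For $0\le\lambda\sigma_n\le\pi$,*

$$\cos\lambda\sigma_n\le f_n(\lambda)\le\cos\lambda\sigma_n+\lambda^4\sigma_n^2/12, \tag{9}$$

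*so that $\lambda_n(c)=\sigma_n^{-1}\arccos c\,\,[1+O(1/n)]$ uniformly in $c$.*

The proof is in Appendix B. We first apply it to the class of systems studied in [8].

**Theorem 3.** *If $[H_S(t),A]=0$, then for all $n\ge1$ and $0\le c<1$,*

$$T_n(c)=\inf\{t:\ell(t)\ge\lambda_n(c)\},\qquad \ell(t)=2L\eta\Big[\sum_k|g_k|^2\frac{\sin^2(\beta_kt/2)}{\beta_k^2}\Big]^{1/2}. \tag{10}$$

*When this time is finite, it is attained.*

*Proof.* The commutators of the fields $X(g_s)$ are numbers. In the interaction picture of the first two terms of (6), the evolution therefore has the standard form [18]

$$e^{i\alpha(t)A^2}e^{-i\eta A\otimes X(G_t)},\qquad G_t=\int_0^tg_s\,ds,\qquad\alpha(t)=\eta^2\sum_k|g_k|^2\frac{\beta_kt-\sin\beta_kt}{\beta_k^2}.$$

The first factor does not change $\Lambda$. The second is a static evolution during unit time with $Q=\eta X(G_t)$, and $L\eta\|G_t\|=\ell(t)$.

As long as $\ell(t)<\lambda_n(c)$, Theorem 2 and Eq. (7) ensure the condition in (5). Hence $\Lambda\ge[1+f_n(\ell(t))]/2>(1+c)/2$.

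At the first time $t$ with $\ell(t)=\lambda_n(c)$, take $\psi$ as in Theorem 1. Put the mode $G_t/\|G_t\|$ in a state that realizes $f_n$, and the other modes in the vacuum. This state can be chosen of definite parity, so that $\langle\sin\ell X\rangle=0$. The coherence of the doublet is then exactly $c$. ∎

We now drop the commutation assumption.

**Theorem 4.** *There are absolute constants $\theta_0>0$ and $n_0$ with the following property. For every Hamiltonian (6), whatever the driving and the frequencies,*

$$\Lambda(t)\ge\tfrac12\big[1+f_n(L\eta t)\big] \tag{11}$$

*in each of the cases*

*a) $n\ge1$ and $\sigma_nL\eta t\le\theta_0$;*

*b) $n\ge n_0$ and $\sigma_nL\eta t\le2$.*

*Consequently*

$$T_n(c)\ge\frac{\lambda_n(c)}{L\eta} \tag{12}$$

*for all $0\le c<1$ if $n\ge n_0$, and for all $n\ge1$ if $c$ exceeds an absolute constant $c_0<1$. The commuting model with $\beta_k=0$ gives equality in (12).*

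Eq. (11) is proved in Appendix C. To deduce (12), take $\theta_0\le1$ and $n_0\ge2$. By (9), $\sigma_n\lambda_n(c)\le\theta_0$ when $c\ge c_0=\cos\theta_0+\theta_0^4/36$, and $\sigma_n\lambda_n(c)<2$ when $n\ge2$. Equality follows from Theorem 3.

Two statements hold for all $n\ge1$ and all $0\le c<1$. If the coupled modes have zero frequency, Theorem 1 gives (12) under any driving. For arbitrary frequencies, (3) gives $T_n(c)\ge\arccos c/(L\eta\sigma_n)$, which is (12) up to a factor $1+O(1/n)$.

## 4 Explicit applications

### 4.1 The Bures angle from the initial state

Take a constant $H_S$ commuting with $A$, and two joint eigenvectors with energy difference $\varepsilon$ and eigenvalues $a_1,a_2$ of $A$. Let $L=|a_1-a_2|$. A superposition with weights $p$ and $1-p$ has, with its own initial state, the fidelity

$$F_0(t)=1-2p(1-p)\big[1-\langle\cos(\ell(t)X+\gamma(t))\rangle\big],\qquad\gamma(t)=\varepsilon t-(a_1^2-a_2^2)\alpha(t),$$

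where $X$ is a quadrature of the mode $G_t$. The minimum has $p=1/2$. By Eq. (B1) below, the exact minimal time to reach $F_0=(1+c)/2$ is the first root of

$$\|K_n(\ell(t),\gamma(t))\|=1. \tag{13}$$

The root occurs while $|\gamma|\le\pi/2$, because the vacuum already gives $\langle\cos(\ell X+\gamma)\rangle=0$ at $|\gamma|=\pi/2$.

The calculations of [8] are restricted to $j=1/2$. There $J^2$ is a number, so $L=0$ and $F_0=\cos^2(\omega t/2)$ exactly. The dependence on $\eta$ and on the number of quanta reported in [8] therefore cannot come from the reduced dynamics in that sector. Such a dependence requires at least two values of $j$.

### 4.2 The size of the environment

For complete decoherence the condition is simply $\|\tan\lambda b_n\|=1$. It gives $\lambda_1=1$ and $\lambda_2=1/\sqrt2$, while $\lambda_3^2$ is the smallest positive root of $2x^3-9x^2+12x-3$.

The table compares these values with two lower bounds and with the value reached by the number state $|n\rangle$, whose square is the first Laguerre zero [13]. The bound of [12] was designed for the larger class of states with mean photon number at most $n$.

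| $n$ | $\pi/[2(\sqrt n+\sqrt{n+1})]$, from [12] | $\pi/2\sigma_n$, from (3) | exact $\lambda_n(0)$ | number state |
|---|---|---|---|---|
| 1 | 0.651 | 0.907 | 1 | 1 |
| 2 | 0.499 | 0.673 | 0.707 | 0.765 |
| 3 | 0.421 | 0.550 | 0.568 | 0.645 |

For large $n$, $\lambda_n(0)\sim\pi/(4\sqrt n)$.

### 4.3 The strength of the interaction

For one mode of frequency $\beta$, Eq. (10) produces a sharp threshold

$$\eta_c=\beta\lambda_n(c)/2L.$$

a) Weak interaction, $\eta<\eta_c$: no admissible initial state ever reaches the value $c$.

b) Critical interaction, $\eta=\eta_c$: the minimal time is $\pi/\beta$.

c) Strong interaction, $\eta>\eta_c$: the minimal time is $(2/\beta)\arcsin(\eta_c/\eta)$. It approaches the limit (12) when $\eta\gg\eta_c$.

For example, take $A=J^2$ on the multiplets $j=1/2$ and $3/2$, so that $L=3$, with the values $\beta=1$ and $\eta=0.1$ of [8]. Then $\max\ell=0.6$, and $c=0$ can be reached if and only if $n\ge3$.

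Summing up:

- The minimal time of the commuting class is given by (10) in all coupling regimes.
- Once finite, it decreases strictly with $n$ and falls off as $n^{-1/2}$. There is no saturation.

## 5 Final comments

The commuting models of [8] turn out to be extremal. In their static limit, and in the ranges of Theorem 4, they decohere at least as fast as any driven system with the same coupling strength and the same maximal number of quanta.

The vacuum is a real exception. Take Pauli matrices $A=\tau_x$ and $H_S=\beta\tau_z/2$, one mode of frequency $\beta$, and an initially excited spin. When $\beta\to\infty$ at fixed $\lambda=2\eta t\le\pi/2$, the Jaynes–Cummings limit gives $\Lambda=(1+\cos\lambda)/2$. This lies below $[1+f_0(\lambda)]/2$, since $f_0(\lambda)=e^{-\lambda^2/2}$.

We have not computed $\theta_0$ and $n_0$. Whether (12) holds for every $n\ge1$ and every $0\le c<1$, with arbitrary driving and frequencies, remains open.

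## Appendix A: Proof of Lemma 1

We use the classical interpolation method for functions of exponential type [19]. Treating all controls at once through the analytic dependence on a parameter is also the idea of the polynomial method [20].

By the Dyson series, $h(y)=\mathrm{Re}\langle\psi,V_{y/\lambda}\psi\rangle$ extends to an entire function of exponential type at most 1. On the real line $|h|\le1$ and $h(y)=1-\|\xi\|^2y^2/2+O(y^3)$.

The function $(h(y)-\cos y)/y$ is then entire of type at most 1, square integrable, and zero at the origin. The sampling theorem at the points $k\pi$ gives

$$h(y)-\cos y=y^2\sum_{k\ne0}\frac{\epsilon_k}{k^2\pi^2}\,G_k(y),\qquad G_k(y)=\frac{\sin y}{y(1-y/k\pi)},$$

where $\epsilon_k=1-(-1)^kh(k\pi)\in[0,2]$. Since $G_k(y)=\frac{\sin y}y-\frac{\sin y}{y-k\pi}$, we have $|G_k|\le2$. Letting $y\to0$ yields $\sum_k\epsilon_k/k^2\pi^2=D/2$.

It remains to show that $G_k(y)\ge\frac12(1-y^2/6)$. By symmetry take $k\ge1$.

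- For $|y|\le\pi$, $G_k\ge\frac{\sin y}{2y}\ge\frac12(1-y^2/6)$.
- For $y\le-\pi$, $|G_k|\le1/\pi<\frac12(\pi^2/6-1)$.
- For $y\ge2\pi$, $|G_k|\le2<\frac12(4\pi^2/6-1)$.
- For $y=\pi+u$ with $0\le u\le\pi$, we have $G_1\ge0$. For $k\ge2$ the inequality $\sin u\le4u(\pi-u)/\pi^2$ gives $|G_k|\le|G_2|=\frac{2\pi\sin u}{\pi^2-u^2}\le\frac{8u}{\pi^2}$. Finally $\frac{(\pi+u)^2}{12}-\frac12-\frac{8u}{\pi^2}>0$, because this quadratic has a negative discriminant. ∎

## Appendix B: The truncated displacement operator

Normal ordering gives $P_ne^{i(\lambda X+\gamma)}P_n=e^{-\lambda^2/2}e^{iz^\dagger}e^{iz}$, with $z$ as in (8). The Hermitian part of $e^{iz^\dagger}e^{iz}$ is $(\cos z)^\dagger\cos z-(\sin z)^\dagger\sin z$. Hence

$$P_n[\cos(\lambda X+\gamma)-c]P_n=e^{-\lambda^2/2}(\cos z)^\dagger\,[1-K_n(\lambda,\gamma)]\,\cos z. \tag{B1}$$

The matrix $\cos z$ is invertible and $K_n$ is positive semidefinite. The lowest eigenvalue of the left side therefore has the sign of $1-\|K_n\|$. From now on $\gamma=0$.

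**Dependence on $\lambda$.** The Taylor coefficients of $\tan$ and $\sec$ are non-negative, and so are the entries of $b_n$. Thus $K_n$ has non-negative entries. Multiplying $\lambda>0$ by $\tau>1$ multiplies each entry by at least $\min(\tau^2,e^{(\tau^2-1)\lambda^2/2})>1$. So $\|K_n\|$ increases strictly from the value $c$, and $\|K_n\|\ge\|\lambda b_n\|^2=n\lambda^2$. The root exists, is unique, and satisfies $\lambda_n(c)\le n^{-1/2}$.

**Dependence on $n$.** Take a top eigenvector $v$ of $K_n$ with non-negative components and shift it up by one level. Every non-zero matrix element $\sqrt k$ of $b$ is replaced by $\sqrt{k+1}$. Hence $\|\sec(\lambda b)v\|$ does not decrease and $\|\tan(\lambda b)v\|$ increases strictly. This includes the case $v=|0\rangle$, where it becomes non-zero. Thus $\|K_{n+1}\|>\|K_n\|$ and $\lambda_{n+1}(c)<\lambda_n(c)$.

**The bound $\sqrt6$.** Row sums give $\sigma_{n+1}^2\le(\sqrt{n+1}+\sqrt{n+2})^2\le4n+6$, which is at most $6n$ for $n\ge3$. For $n=1,2$ we have $\sigma_2^2=3+\sqrt6<6$ and $\sigma_3^2=5+\sqrt{10}<12$. Now use $\lambda_n(c)\le n^{-1/2}$.

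**Eq. (9).** The lower bound follows from (3) and (7). For the upper bound let $v$ be the normalized top eigenvector of $P_{n+1}XP_{n+1}$, with eigenvalue $\sigma=\sigma_n$. The residue of the last diagonal element of the resolvent gives

$$v_{n+1}^2=\frac{He_{n+1}(\sigma)}{He_{n+2}'(\sigma)}=\frac1{n+2}.$$

The last row of the eigenvalue equation reads $\sqrt{n+1}\,v_n=\sigma v_{n+1}$. The even and odd parts of $v$ have equal norms, since reversing the sign of one of them gives an eigenvector for $-\sigma$.

Let $\varphi$ be $\sqrt2$ times the part with the parity of $n$. It has at most $n$ quanta, and

$$X^2\varphi=\sigma^2\varphi+\sqrt{(n+1)(n+2)}\,\varphi_n|n+2\rangle.$$

So $X^2$ has mean $\sigma^2$ and variance $2\sigma^2$ in this state. The second derivative of $u\mapsto\cos\lambda\sqrt u$ is at most $\lambda^4/12$ on $u\ge0$. Taylor's formula around $u=\sigma^2$ gives the upper bound. Inserting $\lambda=\lambda_n(c)$ in (9) gives the asymptotic formula. ∎

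## Appendix C: Arbitrary driving and frequencies

By section 3.1 we must prove that $M:=\mathrm{Re}\langle\Psi,U\Psi\rangle\ge f_n(\lambda)$. Here $U$ is generated by $A_s\otimes X(g_s)$, with $\|A_s\|\le1$, $\|g_s\|=1$ and $g_{\lambda-s}=g_s$. We write $\sigma=\sigma_n$ and $\theta=\sigma\lambda$. Dyson series converge on vectors with a bounded number of quanta, also after multiplication by field operators, and this justifies the expansions below.

The plan is to project the field on one mode. Lemma 1 then gives a gain proportional to $D$, and we show that the discarded part costs less.

### C.1 Projection on one mode

Choose a unit vector $e$ that maximizes $\overline{|\mathrm{Re}\langle e,g_s\rangle|}$. It exists by weak compactness. Changing $(A_s,g_s)$ into $(-A_s,-g_s)$ where necessary, we may assume $\kappa_s:=\mathrm{Re}\langle e,g_s\rangle\ge0$.

Put $y_s=g_s-\kappa_se$. Maximality forces $\overline{g_s}$ to be a real multiple of $e$. Hence

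$$\overline{y_s}=0,\qquad y_{\lambda-s}=y_s,\qquad\|y_s\|^2=1-\kappa_s^2.$$

Let $X=X(e)$ and $Y_s=X(y_s)$. Then $[X,Y_s]=2ip_s$, with $p_s=\mathrm{Im}\langle e,y_s\rangle$ and $|p_s|\le\|y_s\|$.

Take $B_s=\kappa_sA_s$ in Lemma 1. Since $\|\xi\|\le\overline{\kappa_s}$, we have $\overline{\|y_s\|^2}\le D$. Define

$$m=\|X\varphi\|^2,\qquad w=2\lambda+\sup\{\|X(h)\varphi\|:\|h\|=1,\ \mathrm{Re}\langle e,h\rangle=0\}.$$

Let $V(s,r)$ be the evolution generated by $B_sX$, and put $\Psi_s=V(s,0)\Psi$ and $\Phi_s=V(s,\lambda)\Psi$. Two applications of Duhamel's formula, followed by (4) and (7), give

$$M\ge f_n(\lambda)+\tfrac14\lambda^2Dm\big(1-\lambda^2\sigma_{n+1}^2/6\big)+I_1+I_2, \tag{C1}$$

$$I_1=\int\mathrm{Im}\langle\Phi_s,A_sY_s\Psi_s\rangle\,ds,\qquad I_2=-\mathrm{Re}\iint_{r<s}\langle A_sY_s\Phi_s,U(s,r)A_rY_r\Psi_r\rangle\,dr\,ds.$$

Conjugation by $V$ changes $Y_s$ by an operator of norm at most $2\lambda|p_s|$. So $\|Y_s\Psi_s\|$ and $\|Y_s\Phi_s\|$ are at most $w\|y_s\|$, and

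$$|I_2|\le\tfrac12\lambda^2Dw^2. \tag{C2}$$

### C.2 Cancellation of the first order

Since $\langle\psi,\xi\rangle$ is real, there is a Hermitian unitary $A_*$, a reflection or the identity, with $\xi=\|\xi\|A_*\psi$. Put

$$d_s=\|(B_s-A_*)\psi\|+\|(B_s-A_*)A_*\psi\|.$$

Each term has mean square at most $2-2\|\xi\|\le2D$, so $\overline{d_s^2}\le8D$. The vectors

$$\chi_u=e^{-iuA_*X}\Psi=\psi\otimes\cos(uX)\varphi-iA_*\psi\otimes\sin(uX)\varphi$$

satisfy $\|(B_s-A_*)\chi_u\|\le d_s$ and $\|(B_s-A_*)X\chi_u\|\le\sigma d_s$. Duhamel's formula reads

$$\Psi_s-\chi_s=-i\int_0^sV(s,r)(B_r-A_*)X\chi_r\,dr,\qquad\Phi_s-\chi_{s-\lambda}=i\int_s^\lambda V(s,r)(B_r-A_*)X\chi_{r-\lambda}\,dr. \tag{C3}$$

Define

$$\Delta_s=\chi_{s-\lambda}-\chi_s,\qquad\Gamma_s=\Phi_s-\Psi_s-\Delta_s,\qquad\Omega_s=A_s\Psi_s-A_*\chi_s.$$

From (C3) and $1-\kappa_s\le\|y_s\|$,

$$\|\Gamma_s\|\le3\theta\sqrt D,\qquad\|\Omega_s\|\le\|y_s\|+d_s+3\theta\sqrt D.$$

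The commutation relation gives $e^{iuA_*X}Y_se^{-iuA_*X}=Y_s-2up_sA_*$. Applying it to $\Delta_s=(e^{i\lambda A_*X}-1)\chi_s$ and using (7), we obtain

$$\|Y_s\Delta_s\|\le\lambda(\sigma_{n+1}w+2)\|y_s\|.$$

The same relation shows that

$$\langle\chi_{s-\lambda},A_*Y_s\chi_s\rangle=\langle\chi_{-\lambda/2},[A_*Y_s-(2s-\lambda)p_s]\chi_{\lambda/2}\rangle.$$

The integral of this expression over $s$ vanishes, because $\overline{y_s}=0$ and $p_{\lambda-s}=p_s$. Moreover $\langle\Psi_s,A_sY_s\Psi_s\rangle$ and $\langle\chi_s,A_*Y_s\chi_s\rangle$ are real. We are left with

$$I_1=\int\mathrm{Im}\big[\langle\Gamma_s,A_sY_s\Psi_s\rangle+\langle Y_s\Delta_s,\Omega_s\rangle\big]ds. \tag{C4}$$

By the Cauchy–Schwarz inequality,

$$|I_1|\le\lambda^2D\big[3\sigma w+(\sigma_{n+1}w+2)(4+3\theta)\big]. \tag{C5}$$

### C.3 Many quanta

For unit vectors $e',h$ with $\mathrm{Re}\langle e',h\rangle=0$,

$$\|X(e')\varphi\|^2+\|X(h)\varphi\|^2\le4n+4. \tag{C6}$$

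Indeed, write $h=a\,ie'+a'e''$ with $a^2+a'^2=1$ and $e''$ a unit vector orthogonal to $e'$. Then $\|X(h)\varphi\|^2\le\|X(ie')\varphi\|^2+\|X(e'')\varphi\|^2$. Now apply $X(u)^2+X(iu)^2=4b^\dagger(u)b(u)+2$ to $u=e'$ and $u=e''$.

Suppose that $M<f_n(\lambda)$ along a sequence of examples with $n\to\infty$ and $\theta\le2$. Let $\varrho=\overline{\|X(g_s)\varphi\|}/\sigma\le1$. By (3) and (9),

$$\tfrac14(\sin2)\,\theta^2(1-\varrho^2)\le\cos\varrho\theta-\cos\theta<\theta^4/(12\sigma^2).$$

Hence $\varrho\to1$. Choose $r$ with $\|X(g_r)\varphi\|\ge\varrho\sigma$. Since $\sigma^2\sim4n$, Eq. (C6) with $e'=g_r$ gives

$$\|X(g_s)\varphi\|\le\sigma|\mathrm{Re}\langle g_r,g_s\rangle|+o(\sigma)$$

uniformly in $s$. Averaging over $s$ and using the maximality of $e$, we find $\overline{\kappa_s}\to1$. Thus $\overline{\|g_s-e\|}\to0$ and $m=\sigma^2(1-o(1))$. Eq. (C6) with $e'=e$ then gives $w=o(\sigma)$.

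Finally (C1), (C2) and (C5) yield

$$M-f_n(\lambda)\ge\lambda^2D\sigma^2\big(\tfrac1{12}-o(1)\big)\ge0.$$

This contradiction proves case b).

### C.4 Short times

Fix $n\ge1$ and suppose that $M<f_n(\lambda)$ along a sequence with $\lambda\to0$. The constants below depend only on $n$.

We first show that $D\to0$. The vectors $v_s=A_s\psi\otimes X(g_s)\varphi$ have norm at most $\sigma$, and

$$M=1-\tfrac12\lambda^2\|\overline{v_s}\|^2+O(\lambda^3).$$

Comparison with (9) gives $\|\overline{v_s}\|\to\sigma$. We can therefore choose $r$ such that $\|v_r\|\to\sigma$ and $v_s-v_r\to0$ in mean square. Take the partial scalar product with $A_r\psi$, and put $z_s=\langle A_r\psi,A_s\psi\rangle$. In mean square,

$$b^\dagger(z_sg_s-g_r)\varphi+b(z_s^*g_s-g_r)\varphi\to0. \tag{C7}$$

Since $\|X(g_r)\varphi\|\to\sigma_n>\sigma_{n-1}$, the $n$-quanta component of $\varphi$ is bounded away from zero. The $(n+1)$-quanta component of (C7) therefore forces $z_sg_s-g_r\to0$.

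Since $\sigma>1$, the norm of $b(g_r)\varphi$ is also bounded away from zero. The second term of (C7) then forces $z_s^2\to1$.

Hence $\overline{|\mathrm{Re}\langle g_r,g_s\rangle|}\to1$ and $\overline{\kappa_s}\to1$. It follows that $\overline{v_s}=\xi\otimes X\varphi+o(1)$, and consequently $D\to0$ and $m\to\sigma^2$.

The real quadratic form $\sigma^2\|h\|^2-\|X(h)\varphi\|^2$ is non-negative and tends to zero at $h=e$. By the Cauchy–Schwarz inequality,

$$\mathrm{Re}\langle X\varphi,Y_s\varphi\rangle=o(1)\|y_s\|, \tag{C8}$$

while the imaginary part equals $p_s$.

We now expand in $\lambda$. Using $\overline{y_s}=0$,

$$I_2=-\tfrac12\Big\|\int(A_s-A_*)Y_s\Psi\,ds\Big\|^2+O(\lambda^3D)=O(\lambda^2D^2+\lambda^3D).$$

From (C3) and the definitions,

$$\Gamma_s=i\lambda(\xi-A_*\psi)\otimes X\varphi+O(\lambda^2\sqrt D)=O(\lambda D+\lambda^2\sqrt D),$$

$$Y_s\Delta_s=i\lambda A_*\psi\otimes Y_sX\varphi+O(\lambda^2\|y_s\|),$$

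$$\Omega_s=(A_s-A_*)\Psi+O(\lambda)(\|y_s\|+d_s+\sqrt D).$$

Write $\langle A_*\psi,A_s\psi\rangle=\mu_s+i\nu_s$. Then $\overline{1-\kappa_s\mu_s}=1-\|\xi\|$ and $\overline{1-\mu_s}\le2D$. Inserting the expansions and (C8) in (C4) gives

$$I_1+I_2=\lambda^2\,\overline{p_s\nu_s}+o(\lambda^2D).$$

Furthermore

$$|p_s\nu_s|\le\sqrt{(1-\kappa_s^2)(1-\mu_s^2)}\le1-\kappa_s\mu_s,$$

and the average of the right side is $1-\|\xi\|=D(\frac12+o(1))$. By (C1) and $\sigma^2\ge3$,

$$M-f_n(\lambda)\ge\lambda^2D\big(\sigma^2/4-1/2-o(1)\big)\ge0.$$

This is again a contradiction. Each $n\ge1$ thus has a positive range of validity in $\theta$. Taking the smallest of these ranges for $n<n_0$, and using case b) for the other values of $n$, proves case a). ∎
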